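\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,xcolor}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Rec}{\textsc{Rec}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\lex}{\leq_{\mathrm{lex}}}
\newcommand{\comp}{\mathbin{;}}
\newcommand{\proofcase}[1]{\par\smallskip\noindent\colorbox{black!10}{#1}~~}

\title{Separating Automatic Relations of Bounded Twin-Width}
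\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Separating two automatic relations by a recognizable relation amounts to coloring an
automatic graph with finitely many regular languages. We solve both problems for the
automatic relations that have bounded twin-width together with the lexicographic order.
This class is decidable, is closed under Boolean operations and composition, and contains
all automatic relations of bounded degree and all prefix-recognizable relations. A loopless
graph in the class has a regular coloring if and only if it has no infinite clique, and
separability is decidable in polynomial time. In particular, every loopless automatic graph of
maximum degree $\Delta$ has a regular coloring with $\Delta+1$ colors. The class is
maximal: adding any other automatic relation generates a triangle-free graph of infinite
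chromatic number. As a complement, we settle two conjectures of Barcel\'o, Figueira and
Morvan. Regular colorability, finite colorability and boundedness of cliques are pairwise
different, already for linear degree. Boundedness of cliques is decidable for polynomial
degree, but not in general.
\end{abstract}

\section{Introduction}

\paragraph{Context.}
A relation on finite words is \emph{automatic} if a finite automaton can check it by reading
its arguments in lockstep. It is \emph{recognizable} if it is a finite union of products of
regular languages. Recognizable relations let one reason about each argument on its own, so
it is useful to know when they can stand in for an automatic relation. Exact replacement is
well understood: whether an automatic relation is recognizable is decidable~\cite{CCG06},
and \textsc{PSpace}-complete for non-deterministic automata~\cite{BHLLN19}.

The \emph{\Rec-separability problem} asks for an approximation instead. Given automatic
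relations $R$ and $R'$, it asks for a recognizable superset of $R$ that avoids $R'$. Barcel\'o,
Figueira and Morvan~\cite{BFM23} proved it equivalent to the problem of properly coloring an
automatic graph with finitely many regular languages. They also proved the coloring problem
undecidable for every fixed number $k\geq 2$ of colors. Cuvelier and Morvan~\cite{CM26}
extended this from colorings to homomorphisms into any finite structure without finite
duality. Positive results are scarce. The closest one we know is due to Choffrut and
Grigorieff~\cite{CG06}, who decide separability for rational subsets of
$\A^*\times\mathbb{N}^m$.

As pointed out in~\cite{BFM23}, what is missing is a way of \emph{constructing} regular
colorings. Consider the following properties of a loopless automatic graph, each of which
implies the next.
\begin{itemize}
\item[(C1)] It has a coloring with finitely many colors, all of them regular.
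\item[(C2)] It has a coloring with finitely many colors.
\item[(C3)] Its cliques have bounded size.
\item[(C4)] It has no infinite clique.
\end{itemize}
The last one is decidable~\cite{KL10,BGLZ22}. It is conjectured in \cite[\S7]{BFM23} that
(C1) is undecidable, that (C1), (C2) and (C3) are pairwise different, and that (C3) is
decidable.

\paragraph{Main contributions and technical approach.}
We identify a large class of automatic graphs on which the four properties coincide, and we
show that it cannot be enlarged. Cut two words after the same number of letters. We call the
two prefixes \emph{tangled} if the constraint that the relation still imposes on the two
suffixes is not recognizable. We call the relation \emph{narrow} if each word is tangled with
boundedly many others. Every automatic relation of bounded degree is narrow, and so are the
prefix order, the lexicographic order, and everything obtained from these by Boolean
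operations, inverse and composition. Our main result is the following.

\begin{restatable*}{theorem}{coloringthm}\label{thm:coloring}
A loopless narrow automatic graph has a regular coloring if, and only if, it has no infinite
clique. In that case a regular coloring can be computed.
\end{restatable*}

Graphs of bounded degree are a much studied class of automatic structures~\cite{KL11}, and
include the configuration graphs of Turing machines and the Cayley graphs of automatic groups.
To our knowledge, the theorem is new even for them. It gives a finite-state counterpart of
the theorem of Kechris, Solecki and Todorcevic on Borel colorings~\cite{KST99}.

\begin{restatable*}{corollary}{degreecor}\label{cor:degree}
Every loopless automatic graph of maximum degree $\Delta$ has a regular coloring with
$\Delta+1$ colors.
\end{restatable*}

We tell two adjacent words apart by the first position where they differ, as in the
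distributed algorithm of Cole and Vishkin~\cite{CV86}. That algorithm shortens the names of
positions over an unbounded number of rounds, which an automaton cannot do. Instead, we
observe that only boundedly many earlier positions can still matter at any point of a word.
An automaton can therefore name them from a fixed pool, and recycle a name when it is no
longer needed. Two words agree on the name of their first difference, because that name was
chosen on their common prefix.

The coloring theorem solves the separability problem on the same class.

\begin{restatable*}{theorem}{septhm}\label{thm:separability}
For narrow relations given by non-deterministic automata, the \Rec-separability problem is
decidable in polynomial time. Moreover, two narrow relations that are separated by a finite
union of products of arbitrary languages are separated by a recognizable relation, which can
be computed.
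\end{restatable*}

We then show that narrowness is a dividing line. Let $\langle R\rangle$ be the closure, under
Boolean operations, inverse and composition, of the class consisting of $R$, the automatic
relations of bounded degree, and the prefix-recognizable relations.

\begin{restatable*}{theorem}{dichotomythm}\label{thm:dichotomy}
For an automatic relation $R$ over $\A$, the following conditions are equivalent and decidable:
\begin{enumerate}
\item $R$ is narrow;
\item the structure $(\A^*,R,\lex)$ has bounded twin-width;
\item every loopless graph in $\langle R\rangle$ with no infinite clique has a regular coloring;
\item every loopless triangle-free graph in $\langle R\rangle$ is finitely colorable.
\end{enumerate}
\end{restatable*}

Graphs of bounded twin-width are known to be $\chi$-bounded~\cite{TW3}. Given the second
condition, this yields the implication from (C3) to (C2) for narrow graphs, but it does not
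provide regular colors. The difference is real. Say that a graph has \emph{linear}, or
\emph{polynomial}, \emph{degree} if the number of neighbors of a word is bounded by a linear
function, or a polynomial, of its length. The next two theorems prove the second conjecture
of~\cite{BFM23} and refute the third, which nevertheless holds for polynomial degree.

\begin{restatable*}{theorem}{strictthm}\label{thm:strict}
The properties \textup{(C1)--(C4)} are pairwise different on loopless automatic graphs of
linear degree.
\end{restatable*}

\begin{restatable*}{theorem}{cliquethm}\label{thm:cliques}
Whether the cliques of an automatic graph have bounded size is decidable for graphs of
polynomial degree. For arbitrary automatic graphs the problem is \textsc{RE}-complete.
\end{restatable*}

\paragraph{Remark.}
All relations in this paper are binary. Our algorithm for separability applies to narrow
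relations, and we make no claim here about the unrestricted problem.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Automatic and recognizable relations.}
Fix a finite ordered alphabet $\A$. The \emph{convolution} $u\otimes v$ is the word over
$(\A\cup\{\bot\})^2$ that has $u$ and $v$ on its two tracks, the shorter one being padded on the
right with $\bot$. A relation $R\subseteq\A^*\times\A^*$ is \emph{automatic} if
$\{u\otimes v\mid (u,v)\in R\}$ is regular. We write $R[L]$ for the image of a language $L$, and
$R\comp S$ for the set of pairs $(u,w)$ such that $(u,v)\in R$ and $(v,w)\in S$ for some $v$. A map
from words to a finite set is \emph{regular} if the preimage of each value is regular.

We use two standard facts freely. First, whatever is first-order definable from automatic
relations is effectively automatic, and first-order sentences about such relations are
decidable~\cite{BG00}. Second, the languages definable in monadic second-order logic (MSO)
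are effectively the regular ones~\cite{Tho97}.

The \emph{row} of $R$ at $u$ is $R[\{u\}]$, and its \emph{column} at $v$ is $R^{-1}[\{v\}]$. If $R$
is automatic, then each row is regular, and so is the set of words having a given row. The same
holds for columns. This gives:

\begin{fact}\label{fact:rows}
An automatic relation is recognizable iff it has finitely many distinct rows, iff it has finitely
many distinct columns.
\end{fact}

\paragraph{Separability.}
A relation $S$ \emph{separates} $R$ from $R'$ if $R\subseteq S$ and $S\cap R'=\varnothing$.
\begin{center}
\fbox{\begin{tabular}{rl}
\textbf{Problem:} & \Rec-separability\\
\textbf{Input:} & Automata for two automatic relations $R$ and $R'$\\
\textbf{Question:} & Does some recognizable relation separate $R$ from $R'$?
\end{tabular}}
\end{center}

\paragraph{Automatic graphs.}
We identify an automatic graph with its edge relation $E$ and take all words as vertices, since
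isolated vertices play no role. Two distinct words are \emph{adjacent} if $E$ relates them in at
least one direction. Degrees and cliques refer to adjacency. A \emph{loop} is a pair
$(u,u)\in E$. A \emph{coloring} is a map $c$ from words to a finite set with $c(u)\neq c(v)$ for
all $(u,v)\in E$. It is a \emph{regular coloring} if the map $c$ is regular.

\paragraph{Narrow relations.}
Let $R$ be automatic and let $|x|=|x'|$. The \emph{residual} of $R$ at $(x,x')$ is
\[
R_{x,x'}=\{(y,y')\mid (xy,x'y')\in R\}.
\]
It is determined by the state that a deterministic automaton for $R$ reaches on $x\otimes x'$.
Hence there are finitely many residuals, and they are automatic. The pair $(x,x')$ is
\emph{tangled} if $R_{x,x'}$ is not recognizable. The tangled pairs form an automatic graph, the
\emph{tangle graph} of $R$, and $R$ is \emph{narrow} if this graph has bounded degree. Residuals
of recognizable relations are recognizable, so:

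\begin{fact}\label{fact:prefix}
If $(xa,x'a')$ is tangled, where $a,a'\in\A$, then so is $(x,x')$.
\end{fact}

\begin{example}
The residual of the prefix order at $(x,x')$ is empty unless $x=x'$, so the prefix order is
narrow. For the equal-length relation, any two words of the same length are tangled. It is not
narrow if $|\A|\geq2$.
\end{example}

A relation is \emph{prefix-recognizable} if it is a finite union of relations of the form
$W(U\times V)=\{(wu,wv)\mid w\in W,\ u\in U,\ v\in V\}$, with $U,V,W$ regular~\cite{Cau03}. Such
relations are automatic. The prefix order and the lexicographic order $\lex$ are examples.

\begin{proposition}\label{prop:closure}
Automatic relations of bounded degree and prefix-recognizable relations are narrow. Narrow
relations are closed under Boolean operations, inverse and composition.
\end{proposition}

\begin{proof}
Let $R$ have bounded degree, and let $\rho$ be a non-empty residual, with $(y,y')\in\rho$. The
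words $x'$ with $R_{x,x'}=\rho$ give distinct words $x'y'$ related to $xy$, so for each $x$ there
are boundedly many of them. The same holds with the two sides exchanged. As there are finitely
many residuals, $R$ is narrow.

Let $R=W(U\times V)$ and $x\neq x'$. If $(xy,x'y')=(wu,wv)$, then $w$ is one of the finitely many
common prefixes of $x$ and $x'$. So $R_{x,x'}$ is a finite union of products of quotients of $U$ and
$V$, and $(x,x')$ is not tangled.

Closure under Boolean operations and inverse holds because these operations commute with taking
residuals and preserve recognizability. Finally, let $|x|=|x''|=p$. Then
\[
(R\comp S)_{x,x''}=\bigcup_{|x'|=p}\bigl(R_{x,x'}\comp S_{x',x''}\bigr)\ \cup\
\bigcup_{|v|<p}\{y\mid (xy,v)\in R\}\times\{y''\mid (v,x''y'')\in S\}.
\]
The second union is recognizable. A term of the first union is recognizable as soon as one of its
two factors is, because images and preimages of regular languages under automatic relations are
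regular. So if $(x,x'')$ is tangled for $R\comp S$, then for some $x'$ the pair $(x,x')$ is tangled for
$R$ and $(x',x'')$ is tangled for $S$. This bounds the degree of the tangle graph of $R\comp S$.
\end{proof}

\section{Infinite Cliques Are the Only Obstruction}\label{sec:coloring}

The proof of Theorem~\ref{thm:coloring} has two parts. The first gives different colors to words
that stay related after they branch. The second uses the absence of infinite cliques to reduce the
whole graph to boundedly many instances of the first.

\subsection{Naming Branching Points}

Let $\B$ be a finite alphabet, and write $X\wedge X'$ for the longest common prefix of
$X,X'\in\B^*$. A \emph{bundle} is a symmetric automatic relation $T$ over $\B$ such that:
\begin{itemize}
\item $T$ has bounded degree and relates only words of equal length;
\item if $(Xb,X'b')\in T$, where $b,b'\in\B$, then $(X,X')\in T$.
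\end{itemize}
The \emph{branching points} of a word $X$ are the elements of
\[
\Br(X)=\{X\wedge X'\mid (X,X')\in T,\ X'\neq X\}.
\]
They are proper prefixes of $X$.

\begin{lemma}\label{lem:names}
Given a bundle, one can compute a regular map $\kappa$ on $\B^*$ such that
$\kappa(U)\neq\kappa(V)$ whenever $U\wedge V\in\Br(U)\cap\Br(V)$.
\end{lemma}

\begin{proof}
Let $D$ be the maximum degree of $T$, so that $|\Br(X)|\leq D$ for all $X$. By induction on length,
define the \emph{name} $\gamma(X)$ as the least element of $\{0,\dots,D\}$ that is not the name of
a branching point of $X$.

We claim that $\gamma$ is injective on each set $\Br(X)$. Let $Z',Z\in\Br(X)$ with $|Z'|<|Z|$, and
choose $X'$ with $(X,X')\in T$ and $X\wedge X'=Z'$. Let $Y$ be the prefix of $X'$ of length $|Z|$.
Then $(Z,Y)\in T$ and $Z\wedge Y=Z'$. Hence $Z'\in\Br(Z)$, and so $\gamma(Z)\neq\gamma(Z')$.

Now let $\kappa(X)$ record which letter $X$ takes at each of its branching points:
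\[
\kappa(X)=\{(\gamma(Z),b)\mid Z\in\Br(X),\ b\in\B,\ Zb\text{ is a prefix of }X\}.
\]
By the claim, $\kappa(X)$ is a partial function from $\{0,\dots,D\}$ to $\B$. Suppose that
$Z=U\wedge V$ lies in $\Br(U)\cap\Br(V)$. Then $Z$ is a proper prefix of both words, and it is
followed by different letters in them. So $\kappa(U)$ and $\kappa(V)$ differ at $\gamma(Z)$.

It remains to see that $\kappa$ is regular. The relation $Z\in\Br(X)$ is first-order definable from
$T$ and the prefix order, so it is automatic. Since $Z$ is a prefix of $X$, the convolution
$Z\otimes X$ is just $X$ with a marked position. There is thus an MSO formula which, evaluated on
any word, says that its prefix of length $i$ is a branching point of its prefix of length $j$. Using
it, an MSO sentence can guess the names of all prefixes of $X$, check the rule that defines them,
and read off $\kappa(X)$.
\end{proof}

\subsection{Coloring Narrow Graphs}\label{sec:nodes}

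Let $E$ be a narrow relation. Choose a morphism $h$ from $\A^*$ onto a finite monoid $M$ such that:
\begin{itemize}
\item[(H1)] only the empty word is mapped to the identity $1$;
\item[(H2)] each recognizable residual of $E$ is a union of sets $h^{-1}(m)\times h^{-1}(m')$;
\item[(H3)] for each residual $\rho$ of $E$, whether $(\varepsilon,y)\in\rho$ and whether
$(y,\varepsilon)\in\rho$ depend only on $h(y)$.
\end{itemize}
These conditions ask $h$ to recognize finitely many regular languages, so $h$ can be computed.

\paragraph{Nodes.}
A \emph{node} is a pair $X=(x,m)\in\A^*\times M$. Its \emph{depth} is $|x|$ and its \emph{cone} is
the non-empty set $[X]=x\,h^{-1}(m)$. The \emph{parent} of $(xa,m)$ is $(x,h(a)m)$. This makes the
nodes a forest in which cones shrink from parent to child. A word $u=a_1\cdots a_n$ determines a
\emph{branch} $u\langle0\rangle,\dots,u\langle n\rangle$, where
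\[
u\langle p\rangle=(a_1\cdots a_p,\ h(a_{p+1}\cdots a_n)).
\]
All cones on this branch contain $u$. By (H1), the last one is $\{u\}$.

We identify the node $(a_1\cdots a_p,m_p)$ with the word $m_0(a_1,m_1)\cdots(a_p,m_p)$ over
$\B=M\cup(\A\times M)$, where $m_{i-1}=h(a_i)m_i$. The ancestors of a node, itself included, are then
its non-empty prefixes. The function $u\mapsto u\langle|u|\rangle$ is automatic.

Two nodes $(x,m)$ and $(x',m')$ of the same depth are \emph{close} if this depth is $0$, or if $x$ and
$x'$ without their last letters are tangled in at least one order. Since $E$ is narrow,
Fact~\ref{fact:prefix} shows that closeness, together with the pair $(\varepsilon,\varepsilon)$, is a
bundle over $\B$. From now on, $\Br$ and $\kappa$ refer to this bundle.

\begin{lemma}\label{lem:biclique}
For every $(u,v)\in E$ there is $p\leq\min(|u|,|v|)$ such that $u\langle p\rangle$ and
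$v\langle p\rangle$ are close and $[u\langle p\rangle]\times[v\langle p\rangle]\subseteq E$.
\end{lemma}

\begin{proof}
Take the least $p$ such that the prefixes of $u$ and $v$ of length $p$ are not tangled, or
$p=\min(|u|,|v|)$. The two nodes are close by minimality of $p$. The inclusion follows from (H2) in
the first case, and from (H1) and (H3) in the second.
\end{proof}

\paragraph{Components.}
The \emph{state} of a node $(x,m)$ is the pair $(E_{x,x},m)$. There are finitely many states, and the
state of a node is a regular function of the node. The descendants of $(x,m)$ are the nodes $(xw,m')$
with $h(w)m'=m$, and $E_{xw,xw}=(E_{x,x})_{w,w}$. Hence the states of the children of a node depend
only on the state of that node.

Form a directed graph on the states, with an edge from the state of each node to the states of its
children. The \emph{component} of a node is the strongly connected component of its state. A branch
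that leaves a component never returns to it. So, for a component $C$ and a word $u$, at most one node
on the branch of $u$ lies outside $C$ and has its parent in $C$. If this node exists, we call it the
\emph{$C$-exit} of $u$.

\begin{lemma}\label{lem:clique}
Let $X$ and $Y$ be proper descendants of a node $Z$, with $[X]\times[Y]\subseteq E$. If $X$ or $Y$ is
in the component of $Z$, then $E$ has an infinite clique.
\end{lemma}

\begin{proof}
We treat the case of $X$, the other being symmetric. Write $Z=(z,m)$. Some node $Z'$, equal to $X$ or
below it, has the same state as $Z$. Thus $Z'=(zw,m)$, with
\[
w\neq\varepsilon,\qquad h(w)m=m,\qquad E_{zw,zw}=E_{z,z}.
\]
By induction, $E_{zw^i,zw^i}=E_{z,z}$ for all $i\geq 0$.

Pick a word $zy\in[Y]\subseteq[Z]$, so that $h(y)=m$. For every $j\geq0$ we have $h(w^jy)=m$, and
therefore $zw^{j+1}y\in[Z']\subseteq[X]$. It follows that
$(w^{j+1}y,y)\in E_{z,z}=E_{zw^i,zw^i}$. In other words, $(zw^{i+j+1}y,\,zw^iy)\in E$ for all
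$i,j\geq0$. So $zw^*y$ is an infinite clique.
\end{proof}

We can now prove our main result.

\coloringthm

\begin{proof}
A graph with an infinite clique has no coloring. Conversely, let $E$ be narrow, with no loop and no
infinite clique. The color of a word $u$ consists of the value $h(u)$ and, for each component $C$,
\begin{itemize}
\item the value of $\kappa$ at the $C$-exit of $u$, if there is such an exit;
\item a dummy symbol otherwise.
\end{itemize}
There are finitely many colors. The function sending a word to its $C$-exit is automatic and $\kappa$
is regular, so the color is an effectively regular map.

Let $(u,v)\in E$. If $h(u)\neq h(v)$, the two colors differ. Assume then that $h(u)=h(v)$, that is,
$u\langle0\rangle=v\langle0\rangle$. Take $p$ from Lemma~\ref{lem:biclique}, and put
$X=u\langle p\rangle$ and $Y=v\langle p\rangle$. We have $X\neq Y$, since otherwise $(u,u)$ would be a
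loop. As $X$ and $Y$ have the same depth and the same root, $Z=X\wedge Y$ is a node and a proper ancestor
of both.

Let $C$ be the component of $Z$. By Lemma~\ref{lem:clique}, neither $X$ nor $Y$ is in $C$. So $u$ has a
$C$-exit $U=u\langle i\rangle$ and $v$ has a $C$-exit $V=v\langle j\rangle$, where $i$ and $j$ are at most
$p$ and larger than the depth of $Z$. In particular $U\wedge V=Z$.

Closeness passes to ancestors, so $U$ is close to $v\langle i\rangle$. Since
$U\wedge v\langle i\rangle=Z$, we get $Z\in\Br(U)$. In the same way, $V$ is close to
$u\langle j\rangle$ and $Z\in\Br(V)$. Lemma~\ref{lem:names} now gives $\kappa(U)\neq\kappa(V)$, so $u$
and $v$ have different colors.
\end{proof}

For bounded degree, the usual greedy recoloring brings the number of colors down.

\degreecor

\begin{proof}
The graph is narrow by Proposition~\ref{prop:closure} and has no infinite clique. So it has a regular
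coloring, with classes $V_1,\dots,V_k$. For $i=1,\dots,k$ in turn, give each vertex of $V_i$ the least
color in $\{1,\dots,\Delta+1\}$ that has not yet been given to one of its neighbors. The result is a
coloring, because each $V_i$ is independent. Each of the $k$ rounds is first-order definable from $E$,
the set $V_i$ and the previous rounds, so the new colors are regular.
\end{proof}

\section{Separability for Narrow Relations}

We use a one-sided form of the incompatibility graph of \cite[Theorem~3.1]{BFM23}. Given automatic
relations $R$ and $R'$, let
\[
I=R^{-1}\comp R'=\{(v,v')\mid (u,v)\in R\text{ and }(u,v')\in R'\text{ for some }u\}.
\]
This graph is loopless iff $R$ and $R'$ are disjoint.

\begin{lemma}\label{lem:reduction}
If a finite union of products of arbitrary languages separates $R$ from $R'$, then $I$ is finitely
colorable. If $I$ has a regular coloring with $k$ colors, then a union of $k$ products of regular
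languages separates $R$ from $R'$.
\end{lemma}

\begin{proof}
Let $S=\bigcup_i A_i\times B_i$ be a separator, and color $v$ by the set $\{i\mid v\in B_i\}$. If $v$ and
$v'$ have the same color and $(u,v)\in R$, then $(u,v')\in S$, so $(u,v')\notin R'$. Hence
$(v,v')\notin I$.

For the second statement, let $V_1,\dots,V_k$ be the color classes and put
$S=\bigcup_i R^{-1}[V_i]\times V_i$. All factors are regular and $R\subseteq S$. If $(u,v')\in S\cap R'$,
then $(u,v)\in R$ for some $v$ with the same color as $v'$. This is impossible, since $(v,v')\in I$.
\end{proof}

\begin{proposition}[\cite{BGLZ22}]\label{prop:ramsey}
Given a non-deterministic automaton for an automatic relation $E$, one can decide in \textsc{NL} whether
there are pairwise distinct words $u_1,u_2,\dots$ with $(u_i,u_j)\in E$ for all $i<j$.
\end{proposition}

\septhm

\begin{proof}
If $R$ and $R'$ are narrow, then so is $I$, by Proposition~\ref{prop:closure}. By
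Lemma~\ref{lem:reduction} and Theorem~\ref{thm:coloring}, each of the following statements implies the
next, and the last implies the first:
\begin{itemize}
\item a recognizable relation separates $R$ from $R'$;
\item a finite union of products of arbitrary languages separates $R$ from $R'$;
\item $I$ has no loop and no infinite clique;
\item $I$ has a regular coloring.
\end{itemize}
A product construction followed by a projection yields an automaton for $I$ in polynomial time. We
check that $R\cap R'=\varnothing$, and apply Proposition~\ref{prop:ramsey} to $I\cup I^{-1}$. If the
instance is positive, the coloring and the separator are obtained effectively.
\end{proof}

For relations of bounded degree, disjointness is the only thing to check.

\begin{corollary}
Let $R$ and $R'$ be disjoint automatic relations in which every word has at most $\Delta$ images and at
most $\Delta$ preimages. Then a union of $2\Delta^2+1$ products of regular languages separates $R$ from
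$R'$.
\end{corollary}

\begin{proof}
The graph $I$ is loopless and has degree at most $2\Delta^2$. Apply Corollary~\ref{cor:degree} and
Lemma~\ref{lem:reduction}.
\end{proof}

\section{Narrow Relations Form a Maximal Class}

We now show that every relation that is not narrow generates one and the same obstruction. The
\emph{shift graph}~\cite{EH68} has as vertices the pairs $i<j$ of natural numbers, with an edge from
$(i,j)$ to $(j,l)$ whenever $i<j<l$. It is triangle-free. It is not finitely colorable, because by
Ramsey's theorem any coloring of pairs is constant on the pairs of some triple $i<j<l$.

We also recall twin-width~\cite{TW1}. Two disjoint sets $P,Q$ in a structure with binary relations are
\emph{homogeneous} if each relation contains or avoids $P\times Q$, and likewise $Q\times P$. A finite
structure has \emph{twin-width} at most $d$ if its partition into singletons can be merged into a single
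part, two parts at a time, so that at every stage each part is homogeneous with all but at most $d$ of
the others. An infinite structure has \emph{bounded twin-width} if one $d$ works for all its finite
induced substructures.

\begin{restatable}{lemma}{twwlemma}\label{lem:tww}
An automatic relation $R$ is narrow iff $(\A^*,R,\lex)$ has bounded twin-width.
\end{restatable}

The cones of Section~\ref{sec:nodes}, taken level by level, provide the required partitions. The proof
is in Appendix~\ref{app:proofs}. To handle relations that are not narrow, we need the following
criterion.

\begin{proposition}[{\cite{WS91}}]\label{prop:ida}
The number of accepting runs of a non-deterministic automaton on a word is unbounded iff there are
distinct states $p,q$, each lying on some accepting run, and a word $s$ that labels paths from $p$ to
$p$, from $p$ to $q$, and from $q$ to $q$. This condition is decidable.
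\end{proposition}

\dichotomythm

\begin{proof}
Conditions 1 and 2 are equivalent by Lemma~\ref{lem:tww}. Condition 1 implies condition 3 by
Proposition~\ref{prop:closure} and Theorem~\ref{thm:coloring}, and condition 3 clearly implies
condition 4.

\proofcase{Decidability.}
Recognizability of each residual is decidable~\cite{CCG06}, and a recognizable $R$ is narrow. Otherwise,
build an automaton $\mathcal{B}$ over $\A$ whose states are pairs $(\rho,b)$ of a non-recognizable
residual and a letter. The initial state is $(R,b_0)$, for an arbitrary letter $b_0$, and all states are
final. On reading $a$, the automaton may go from $(\rho,b)$ to $(\rho_{a,b'},b')$ for any letter $b'$ such
that $\rho_{a,b'}$ is not recognizable. By Fact~\ref{fact:prefix}, the runs of $\mathcal{B}$ on $x$
correspond bijectively to the words $x'$ such that $(x,x')$ is tangled. So narrowness is decided by
applying Proposition~\ref{prop:ida} to the automata for $R$ and for $R^{-1}$.

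It remains to show that if $R$ is not narrow, then $\langle R\rangle$ contains a copy of the shift graph.
Note that $\A$ then has at least two letters, say $0$ and $1$.

\proofcase{Step 1: a pumping pattern.}
Replacing $R$ by $R^{-1}$ if necessary, we may assume that $\mathcal{B}$ has unboundedly many runs. Take
$p,q,s$ from Proposition~\ref{prop:ida}. The three paths correspond to words $s_1,s_2,s_3$ of length
$|s|\geq1$ on the second track. We have $s_1\neq s_2$, because both paths start in $p$ and they end in
different states. Let $(x,x')$ correspond to a run leading to $p$, and let $\rho$ be the residual stored
in $q$. Then $\rho$ is not recognizable, and
\begin{equation}\label{eq:pattern}
R_{x\,s^{i+j+1},\ x'\,s_1^i\,s_2\,s_3^j}=\rho\qquad\text{for all }i,j\geq0.
\end{equation}

\proofcase{Step 2: suffixes that detect alignment.}
Fix a deterministic automaton for $\rho$, and choose $N\geq1$ such that $\varepsilon\otimes s_3^N$ acts
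idempotently on its states. For fixed $y$ and $z$, whether $(y,s_3^{Nt}z)\in\rho$ is then the same for all
large $t$. Let $\rho^\infty$ be the set of pairs $(y,z)$ for which the answer is eventually yes.

The column of $\rho^\infty$ at $z$ depends only on the action of $\varepsilon\otimes z$ on the states. So
$\rho^\infty$ has finitely many columns, whereas $\rho$ has infinitely many by Fact~\ref{fact:rows}. Pick a
pair $(y,z)$ on which the two relations differ. Complementing $R$ if necessary, we may assume that
$(y,z)\in\rho\setminus\rho^\infty$. For a large enough multiple $K$ of $N$ we then have
\begin{equation}\label{eq:detect}
(y,s_3^{Kt}z)\in\rho\iff t=0.
\end{equation}
For $n\geq0$ and $0\leq i<j$, put
\[
a_n=x\,s^{Kn}\,y,\qquad b_{i,j}=x'\,s_1^{Ki}\,s_2\,s_3^{K(j-i)-1}\,z.
\]
The words $b_{i,j}$ are pairwise distinct, since the length determines $j$ and $s_1\neq s_2$. Let
$i<n\leq j$, and cut $a_n$ and $b_{i,j}$ after $|x|+Kn|s|$ letters. By~\eqref{eq:pattern}, the residual
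there is $\rho$, and the remaining suffixes are $y$ and $s_3^{K(j-n)}z$. So \eqref{eq:detect} gives
\begin{equation}\label{eq:align}
(a_n,b_{i,j})\in R\iff n=j\qquad\text{whenever }i<n\leq j.
\end{equation}

\proofcase{Step 3: the shift graph.}
Let $L=K|s|$, $d_n=0^{|x|+Ln}$ and $c_{i,j}=d_i\,1\,0^{L(j-i)-1}$. The partial injections
$d_n\mapsto a_n$ and $b_{i,j}\mapsto c_{i,j}$ are automatic, because the repeated blocks have the same
lengths and start at the same positions on both tracks. They have bounded degree. Composing them with
$R$, we find in $\langle R\rangle$ the relation
\[
P=\{(d_n,c_{i,j})\mid (a_n,b_{i,j})\in R\}.
\]
The following three relations are prefix-recognizable, each with $W=0^{|x|}(0^L)^*$:
\[
G=\{(d_n,c_{i,j})\mid i<n\},\qquad O=\{(d_n,d_{n'})\mid n'<n\},\qquad F=\{(d_j,c_{j,l})\mid j<l\}.
\]
The relation $Q=(P\cap G)\setminus\bigl(O\comp(P\cap G)\bigr)$ pairs $c_{i,j}$ with $d_n$ for the least
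$n>i$ such that $(a_n,b_{i,j})\in R$. By~\eqref{eq:align}, this $n$ is $j$. Therefore
\[
Q^{-1}\comp F=\{(c_{i,j},c_{j,l})\mid i<j<l\}
\]
belongs to $\langle R\rangle$. It is a copy of the shift graph, so condition 4 fails.
\end{proof}

\section{Beyond Narrow Graphs}

Theorem~\ref{thm:coloring} shows that (C1)--(C4) coincide on narrow graphs. We now look at what happens
when the degree is allowed to grow with the length of the words.

\subsection{Linear Degree}

\strictthm

\begin{proof}
\proofcase{(C4) does not imply (C3).}
Join any two distinct words of $0^*10^*$ that have the same length. This graph is a disjoint union of
finite cliques of all sizes.

\proofcase{(C3) does not imply (C2).}
Take the words of $0^*10^*10^*$. Whenever $i<j<l$, put an edge from a word with $1$'s at positions $i,j$ to
the word of the same length with $1$'s at positions $j,l$. This graph has linear degree and is
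triangle-free. It contains every finite subgraph of the shift graph, so it is not finitely colorable, by
the finite Ramsey theorem.

\proofcase{(C2) does not imply (C1).}
We hide a non-regular invariant behind idempotent padding, in the spirit of~\cite{Kop16}. A \emph{cell} of
size $m\geq2$ is a symbol $\#$ followed by $m$ positions. It is either \emph{blank}, or it carries a token
$A$ at some position $i$ and a token $B$ at some position $j$. Empty positions are written $0$. A non-blank
cell is
\begin{itemize}
\item \emph{initial} if $i=1$ and $j=m$;
\item \emph{final} if $i=m$ and $j>1$;
\item \emph{balanced} if $i+j=m+1$.
\end{itemize}
If $i<m$ and $j>1$, the cell can make a \emph{step}, which moves the tokens to $i+1$ and $j-1$. Initial
cells are balanced, final cells are not, and a step does not change $i+j$.

Let $u$ and $v$ be concatenations of cells with the same cell boundaries. We put an edge from $u$ to $v$ if
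$v$ is obtained by doing all of the following at once:
\begin{itemize}
\item the leftmost non-blank cell of $u$, which must exist and be final, becomes blank;
\item every other non-blank cell makes a step;
\item one blank cell, to the right of all non-blank cells of $u$, becomes initial.
\end{itemize}
This graph is automatic. A successor of $u$ is determined by the choice of the new cell. A predecessor of
$v$ is determined by the position of the token $B$ that was erased. So the degree is linear. Each edge
increases the number of balanced cells by exactly one, so the graph is $2$-colorable.

Suppose that it has a regular coloring. Let $h$ be a morphism to a finite monoid that recognizes all the
colors, and let $N\geq1$ be such that $h(w^N)$ is idempotent for every $w$. We use cells of size $m=5N+2$.
Let $s_0,s_1,\dots,s_t$ be the cells obtained from the initial one by $t=2N$ steps, and define $e_0$ as
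follows:
\[
s_t=\#\,0^{2N}A\,0^{N}B\,0^{2N},\qquad e_0=\#\,0^{2N}A\,0^{2N}B\,0^{N}.
\]
Then $h(s_t)=h(e_0)$. Starting from $e_0$, we can make $r=3N+1$ steps, which give $e_1,\dots,e_r$. The cell
$e_r$ has its tokens at positions $m$ and $N+1$, so it is final. Let $b$ be the blank cell, and write
$\bar c=c\,b^{N-1}$ for any cell $c$. There is an edge from $u$ to $v$, where
\[
\begin{array}{rcccccccccccc}
u= & \bar b & \bar e_r & \bar e_{r-1} & \cdots & \bar e_0 & \bar s_{t-1} & \cdots & \bar s_0 & \bar b & \bar b,\\
v= & \bar b & \bar b & \bar e_r & \cdots & \bar e_1 & \bar s_t & \cdots & \bar s_1 & \bar s_0 & \bar b.
\end{array}
\]
Since $h(\bar b)$ is idempotent and $h(\bar e_0)=h(\bar s_t)$, we have $h(u)=h(v)$. So $u$ and $v$ have the
same color, a contradiction.
\end{proof}

\subsection{Boundedness of Cliques}

Although (C3) and (C4) differ for linear degree, (C3) remains decidable there, thanks to a small witness
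property.

\begin{restatable}{lemma}{polylemma}\label{lem:poly}
Given an automatic graph of polynomial degree, one can compute a number $K$ such that, if the graph has a
clique of size $K$, then it has cliques of all finite sizes.
\end{restatable}

The proof is in Appendix~\ref{app:proofs}. It uses the fact that each neighbor of a word is determined by
boundedly many choices, so that a large clique contains a pattern that can be pumped.

\cliquethm

\begin{proof}
For each $k$, the existence of a clique of size $k$ is a first-order sentence, hence decidable. So the
problem is recursively enumerable, and Lemma~\ref{lem:poly} gives decidability for polynomial degree.

For hardness, consider a deterministic Turing machine and its run $c_0,c_1,\dots$ on the empty input.
Encode configurations as words, so that the successor relation is automatic. We now call \emph{cell} a
symbol $\#$ followed by a padded configuration, or by padding only. In the second case the cell is
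\emph{idle}. A \emph{segment} of a concatenation of cells is a maximal non-empty block of consecutive
non-idle cells.

We consider the concatenations of cells that have a segment in which every cell holds $c_0$. Given two such
words $u,v$ with the same cell boundaries, we put an edge from $u$ to $v$ if the following holds:
\begin{quote}
inside the span of every segment of $u$ there is a segment of $v$, in each cell of which $v$ holds the
successor of the configuration that $u$ holds in that cell.
\end{quote}
This is an MSO property of $u\otimes v$, so the graph is effectively automatic.

\proofcase{The machine halts.}
Let $c_t$ be the last configuration, and let $u_0,u_1,\dots$ be a directed path. Some segment of $u_0$
holds $c_0$ in all its cells. By induction, some segment of $u_i$ holds $c_i$ in all its cells. So the path
has at most $t+1$ vertices. Every finite tournament has a Hamiltonian path, so every clique has size at
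most $t+1$.

\proofcase{The machine does not halt.}
Fix $k$. We build words $u_1,\dots,u_k$ as the rows of a table of cells, all of one size that is large
enough for $c_0,\dots,c_{k-1}$. For an increasing sequence $\sigma=(i_0,\dots,i_d)$ in $\{1,\dots,k\}$, let
$C_\sigma$ be the column in which row $i_e$ holds $c_e$, for $0\leq e\leq d$, and all other rows are idle.
Define lists of columns recursively by
\[
W_\sigma=C_\sigma\,W_{\sigma j_1}\,C_\sigma\,W_{\sigma j_2}\cdots C_\sigma\,W_{\sigma j_r}\,C_\sigma,
\]
where $j_1,\dots,j_r$ are the elements of $\{1,\dots,k\}$ larger than all entries of $\sigma$. The table is
the list $W_\sigma$ for the empty sequence $\sigma$.

If $\sigma=(i_0,\dots,i_d)$ ends with $i$, then row $i$ holds $c_d$ throughout $W_\sigma$, and it is idle in
the two columns that surround $W_\sigma$. Every column in which row $i$ is not idle lies in such a block.
So the segments of $u_i$ are exactly these blocks. In particular $W_{(i)}$ is a segment holding $c_0$. For
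$j>i$, the segment $W_\sigma$ of $u_i$ contains the segment $W_{\sigma j}$ of $u_j$, which holds $c_{d+1}$.
Hence there is an edge from $u_i$ to $u_j$. The rows are distinct, as the columns $C_{(i)}$ show, so they
form a clique of size $k$.
\end{proof}

\section{Discussion}

On narrow graphs an infinite clique is the only obstacle to a regular coloring, and any relation outside
the class brings in the shift graph. Synchronicity is needed even for small degree. For injective morphisms
$\alpha$ and $\beta$, the rational graph $\{(\alpha(w),\beta(w))\mid w\neq\varepsilon\}$ has degree at
most~$2$. Its loops and its regular colorings can both be searched for effectively. Since Post's
correspondence problem is undecidable for injective morphisms~\cite{Ruo85}, some such graph has neither.

Our notion of narrowness is tied to the lexicographic order. We expect that the choice of order does not
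matter.

\begin{conjecture}
Let $E$ be a loopless automatic graph and $\leq$ an automatic linear order such that $(\A^*,E,\leq)$ has
bounded twin-width. If $E$ has no infinite clique, then it has a regular coloring.
\end{conjecture}

Cliques show that $\Delta+1$ colors may be needed in Corollary~\ref{cor:degree}. We do not know whether they
are the only reason, as in Brooks' theorem.

\begin{question}
Does every loopless automatic graph of maximum degree $\Delta\geq3$ with no clique of size $\Delta+1$ have a
regular coloring with $\Delta$ colors?
\end{question}

Finally, Lemma~\ref{lem:names} chooses names along a common prefix, and it is not clear what should replace
this on trees.

\begin{question}
Does every loopless tree-automatic graph of bounded degree have a regular coloring?
\end{question}

\appendix
\section{Missing Proofs}\label{app:proofs}

\twwlemma*

\begin{proof}
\proofcase{Left-to-right.}
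Let $d$ be the maximum degree of the tangle graph of $R$, and define $h$, $M$ and nodes for $R$ as in
Section~\ref{sec:nodes}. Let $W$ be a finite set of words. For $p\geq0$, let $\mathcal{P}_p$ be the partition
of $W$ whose parts are the singletons $\{u\}$ with $|u|<p$ and the non-empty sets $W\cap[X]$ with $X$ of
depth $p$.

A singleton part with $|u|<p$ is homogeneous with every other part. For $R$ this follows from (H3), and for
$\lex$ it is immediate. By (H2), the parts coming from nodes $(x,m)$ and $(x',m')$ are homogeneous unless
$x=x'$ or the two words are tangled in some order. So each part of $\mathcal{P}_p$ fails to be homogeneous
with at most $(d+1)|M|$ others.

Each part of $\mathcal{P}_p$ is a union of at most $K=|\A||M|$ parts of $\mathcal{P}_{p+1}$. Go from
$\mathcal{P}_{p+1}$ to $\mathcal{P}_p$ by merging parts in any order. Subsets of homogeneous sets are
homogeneous, so at each stage a part fails to be homogeneous with at most $K((d+1)|M|+1)$ others. For large
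$p$ the partition $\mathcal{P}_p$ consists of singletons, and $\mathcal{P}_0$ has at most $|M|$ parts. This
bounds the twin-width independently of $W$.

\proofcase{Right-to-left.}
We use the following result of~\cite{TW4}. If a class of finite linearly ordered binary structures has
bounded twin-width, then it has bounded \emph{grid rank}. This means that, for some $k$, none of their
adjacency matrices, written in the given order, can be cut into $k$ intervals of rows and $k$ intervals of
columns so that each of the $k^2$ zones has at least $k$ distinct rows or at least $k$ distinct columns.

Suppose that $R$ is not narrow, and fix $k$. Up to inverting $R$, the pigeonhole principle gives a word $x$
and distinct words $x'_1,\dots,x'_k$ such that all the $R_{x,x'_j}$ equal one non-recognizable residual
$\rho$. By Fact~\ref{fact:rows}, there are a set $Y$ of $k^2$ words and a finite set $Z$ such that the rows
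of $\rho$ at the words of $Y$ are pairwise distinct on $Z$.

Consider the substructure induced by $xY\cup x'_1Z\cup\dots\cup x'_kZ$. Cut its rows into $k$ intervals that
each contain $k$ words of $xY$. The sets $x'_j\A^*$ are disjoint intervals of $\lex$, so we can cut the
columns into $k$ intervals that each contain one of the sets $x'_jZ$. Every zone then has at least $k$
distinct rows. As $k$ was arbitrary, the twin-width is unbounded.
\end{proof}

\polylemma*

\begin{proof}
We may assume that the graph is symmetric and loopless. Let $\mathcal{A}$ be a deterministic automaton that
reads pairs of words of equal length from $\A^*\bot^*$, and accepts when the words are adjacent after
removing the padding. We keep only the states that lie on an accepting run, so the transition function is
partial. Let $n$ be the number of states. A \emph{jump} is a transition between two different strongly
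connected components, so every path has fewer than $n$ jumps. Polynomial degree has the following
consequence.
\begin{itemize}
\item[$(*)$] If $p$ and $q$ are in the same component, then for each word $s$ there is at most one word $v$
such that $(s,v)$ labels a path from $p$ to $q$.
\end{itemize}
Indeed, two such words would give two cycles at $p$ with the same first track and different second tracks.
Taking $t$ cycles in a row, in all possible ways, would give a vertex of length $O(t)$ with $2^t$ neighbors.

The \emph{type} of a pair $(v,v')$ of words of equal length over $\A\cup\{\bot\}$ consists of the two partial
maps on states induced by $(v,v')$ and by $(v',v)$. Types form a finite monoid. A sequence $v_1,\dots,v_k$ of
words of equal length has type $\tau$ if $(v_i,v_j)$ has type $\tau$ for all $i<j$. A type is
\emph{unbounded} if there are arbitrarily long sequences of that type. The type of a pair $(v,v)$ is
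unbounded. Products of unbounded types are unbounded, by concatenating sequences term by term. Reversing a
sequence exchanges the two maps in its type, and this preserves unboundedness.

Call a sequence \emph{$d$-bounded} if there is a word $s$ such that each $(s,v_i)$ labels a path $\pi_i$ of
$\mathcal{A}$ with at most $d$ jumps.

\begin{claim}
For every $d$ one can compute $K_d$ such that, if a $d$-bounded sequence of length $K_d$ has type $\tau$,
then $\tau$ is unbounded.
\end{claim}

We prove the claim by induction on $d$. We pass to subsequences a bounded number of times, using the
pigeonhole principle and the finite Ramsey theorem. The required initial length is therefore computable.

First, we may assume that all the paths $\pi_i$ have the same first state and the same last state. If two of
them have no jump, then $v_i=v_j$ by $(*)$, and $\tau$ is unbounded. This settles the case $d=0$. Otherwise,
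we may assume that every path has a jump. Let $J_i$ be the interval of positions from the first to the last
jump of $\pi_i$. By Ramsey's theorem, we may assume that these intervals pairwise intersect, or that they are
pairwise disjoint and occur in increasing or in decreasing order.

\proofcase{The intervals pairwise intersect.}
Then they have a common position. Cut each $v_i$ into the part before this position, the letter at it, and
the part after it. The sequence of first parts and the sequence of last parts are $(d-1)$-bounded. Passing to
a subsequence, we may assume that each of these two sequences has a type, and that the middle letters are all
equal. By induction, $\tau$ is a product of three unbounded types.

\proofcase{The intervals are disjoint.}
Reversing the sequence if necessary, assume that $J_1<J_2<\cdots$. Let $t_j$ be the cut just before $J_j$. By
Ramsey's theorem, we may assume that the state of $\pi_i$ at $t_j$ is a fixed state $q^-$ whenever $j<i$, and
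a fixed state $q^+$ whenever $j>i$. Keep the words of odd index, and cut them at the $t_j$ of even index that
lie between their intervals. After renumbering, we have $k$ words cut into $k$ pieces, and all the jumps of
the $e$-th path lie in the $e$-th piece.

In the $e$-th piece, the paths of index larger than $e$ have no jump and have the same end states. By $(*)$,
the corresponding words have the same factor $\beta_e$ there. Likewise, the words of index smaller than $e$
have the same factor $\delta_e$. So the $e$-th word has the form
\begin{equation}\label{eq:rows}
\beta_1\cdots\beta_{e-1}\,\gamma_e\,\delta_{e+1}\cdots\delta_k,
\qquad |\beta_e|=|\gamma_e|=|\delta_e|,
\end{equation}
where the unused words $\delta_1$ and $\beta_k$ are chosen arbitrarily. Encode the sequence as the word
\[
(\beta_1\otimes\gamma_1\otimes\delta_1)\,\$\ \cdots\ (\beta_k\otimes\gamma_k\otimes\delta_k)\,\$.
\]
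Consider all words of this shape, for any $k$, whose associated sequence~\eqref{eq:rows} has type $\tau$. They
form an MSO-definable language, since a formula can quantify over two pieces and simulate $\mathcal{A}$ on
the two corresponding words. So they are accepted by a deterministic automaton computable from $\mathcal{A}$
and $\tau$. If $k$ exceeds its number of states, we can repeat some non-empty group of consecutive pieces as
often as we like. This yields arbitrarily long sequences of type $\tau$, and proves the claim.

\medskip
Finally, take a clique, pad its members to the same length, and let $s$ be one of them. The other members
form an $n$-bounded sequence. If the clique is larger than a computable bound $K$, Ramsey's theorem gives a
subsequence of length $K_n$ that has a type $\tau$. By the claim, $\tau$ is unbounded. Every pair of type
$\tau$ is accepted by $\mathcal{A}$, and the graph has no loops, so every sequence of type $\tau$ with at least
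two terms is a clique of pairwise distinct vertices. Hence there are cliques of all finite sizes.
\end{proof}

\end{document}
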